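\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}_m}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\MGL}{{\operatorname{MGL}}}

\begin{document}

\title[Oriented duality theories]{Oriented cohomology, supports and duality over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
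We give a short proof of Levine's theorem that an oriented ring cohomology theory extends uniquely to an oriented duality theory. The proof does not use resolution of singularities, and so works over every field. Push-forwards with supports are obtained formally from those without supports, by realizing $A_X(M)$ as a natural summand of the cohomology of $(\A^1\times M)\setminus(0\times X)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Oriented ring cohomology theories on smooth varieties were axiomatized by Panin and Smirnov \cite{Panin1,Panin2}, who showed that an orientation determines push-forward maps for projective morphisms. Levine \cite[Theorem 3.4]{Levine} proved that, over a field admitting resolution of singularities, such a theory $A$ extends uniquely to an {\em oriented duality theory} $(H,A)$, a structure generalizing that of Bloch and Ogus \cite{BlochOgus}. In essence, the cohomology $A_X(M)$ of a smooth scheme $M$ with supports in $X$ depends only on $X$, together with all its operations.

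Levine's proof has three stages. He first goes through Panin's construction again with supports, treating closed immersions by deformation to the normal bundle and projections by means of the formal group law. He then uses smooth compactifications, Jouanolou's trick and a compactified homotopy to show that a push-forward depends only on the induced map of supports. Finally, he verifies a version of Mocanasu's axioms and adapts her construction \cite{Mocanasu}. Push-forwards with supports were also considered by Nenashev and Zainoulline \cite{NZ}, and Smirnov \cite{Smirnov} constructed transfers for maps that are proper on supports. For theories represented by a motivic ring spectrum, D\'eglise \cite{Deglise} obtains Borel-Moore homology and duality from the six functor formalism, without resolution of singularities. Levine's theorem assumes no such representability.

The purpose of this paper is to give a shorter proof of Levine's theorem, valid over any field (theorem~\ref{thm:Main}). It rests on two observations. The first is that supports can be removed. For $W=(\A^1\times M)\setminus(0\times X)$ there is a natural split exact sequence
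\[
0\to A_X(M)\to A(W)\to A(M)\to0,
\]
and inside $A(W)$ the boundary map $A(M\setminus X)\to A_X(M)$ becomes multiplication by the class of the origin of $\A^1$. Push-forwards with supports are therefore restrictions of push-forwards without supports, and their compatibility with boundary maps is a case of the projection formula. We need only the statement of the theorem of Panin and Smirnov, which mentions neither supports nor boundary maps and is also an input in \cite{Levine}. No part of its proof has to be repeated.

The second observation is that nothing needs to be compactified if supports are allowed to be locally closed. A smooth quasi-projective scheme can then be replaced by a projective space containing it, and two projective ambient spaces are compared through their product. This takes the place of Levine's second and third stages.

Several ingredients are borrowed. The splitting above is modeled on Bass's fundamental theorem in $K$-theory \cite[Chapter XII]{Bass}; we do not know of an earlier use of it for the present purpose. The comparison of two embeddings through their product is classical, and is used in \cite[\S3]{Levine}. In proposition~\ref{prop:Iso}, the common \'etale neighborhood comes from the proof of homotopy purity by Morel and Voevodsky \cite{MV}, and the local extension of a section comes from \cite[\S2]{Levine}. We take our definitions from \cite{Levine}, but use no result proved there, nor any from \cite{Deglise,Mocanasu,NZ,Smirnov}.

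In section~\ref{sec:Int} we construct the push-forwards with supports and prove their uniqueness. In section~\ref{sec:Env} we show that cohomology with supports defines a functor of the support alone. In section~\ref{sec:Duality} we transfer the remaining operations to this functor and prove the main theorem.

\section{Integration with support}\label{sec:Int}

Let $k$ be any field and put $pt=\Spec k$. We write $\Sch_k$ for the category of quasi-projective $k$-schemes, $\Sch_k'$ for its subcategory of projective morphisms, and $\Sm/k$ for its full subcategory of smooth schemes. A proper morphism $N\to M$ in $\Sch_k$ is projective, and factors through a closed immersion $N\to\P^n\times M$. A {\em smooth pair} $(M,X)$ consists of $M\in\Sm/k$ and a closed subscheme $X$. Morphisms $f:N\to M$ and $g:M'\to M$ in $\Sm/k$ are {\em transverse} if $df+dg$ is surjective at each point of $N\times_MM'$.

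Throughout, $A$ is an oriented $\Z/2$-graded ring cohomology theory in the sense of \cite[\S1]{Levine}. Thus we have graded groups $A_X(M)$, depending only on $M$ and the set underlying $X$, and functorial pull-backs $g^*:A_X(M)\to A_{X'}(M')$ for $g:M'\to M$ with $g^{-1}(X)\subset X'$. We write $A(M)$ for $A_M(M)$. We use the following standard properties.
\begin{enumerate}
\item {\em Localization} \cite[2.2.3]{Panin1}. For closed subsets $X\subset X'\subset M$ there is an exact sequence, natural in the triple and with $\partial$ odd,
\[
\cdots\to A_X(M)\xrightarrow{\iota}A_{X'}(M)\xrightarrow{\rho}A_{X'\setminus X}(M\setminus X)\xrightarrow{\partial}A_X(M)\to\cdots.
\]
Here $\iota$ and $\rho$ are the pull-backs by $\id_M$ and by $M\setminus X\to M$.
\item {\em Excision}. If $g:M'\to M$ is \'etale and $g^{-1}(X)\to X$ is an isomorphism, then $g^*:A_X(M)\to A_{g^{-1}(X)}(M')$ is bijective.
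\item {\em Homotopy} \cite[2.2.6]{Panin1}. The same conclusion holds if $g$ is the projection of a vector bundle.
\item {\em Products}. There is a natural, associative, unital and graded commutative external product $\times$, with associated cup product $\cup$. It satisfies the Leibniz rule $\partial(a\times b)=\partial a\times b$ for $a\in A_{X'\setminus X}(M\setminus X)$ and $b\in A_Y(N)$.
\item {\em The projective line} \cite[Corollary 3.17]{Panin1}. The orientation gives natural even classes $c_1(L)$, vanishing for trivial $L$. For $\xi=c_1(\sO_{\P^1}(1))$, the map
\[
A_X(M)^2\to A_{\P^1\times X}(\P^1\times M),\quad (a,b)\mapsto 1\times a+\xi\times b,
\]
is bijective. (Panin uses $c_1(\sO_{\P^1}(-1))$, which is $-\xi$ by the Whitney formula.)
\end{enumerate}

For a {\em locally closed} subset $S$ of $M$ we put $A_S(M):=A_S(V)$, where $V\subset M$ is any open set containing $S$ as a closed subset. By excision, the choice of $V$ does not matter. Pull-backs and products extend to these groups, and for $T$ closed in $S$ the localization sequence reads
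\[
\cdots\to A_T(M)\xrightarrow{\iota}A_S(M)\xrightarrow{\rho}A_{S\setminus T}(M)\xrightarrow{\partial}A_T(M)\to\cdots.
\]
If $S_1$ is also closed in $S$, its naturality gives
\begin{equation}\label{eqn:Nat}
\iota\circ\partial=\partial\circ\iota:A_{S_1\setminus T}(M)\to A_T(M),
\end{equation}
the boundary on the left being that of $S_1\cap T\subset S_1$.

\begin{definition}\label{def:Int}
An {\em integration with supports subjected to the orientation} assigns an even homomorphism $f_*:A_Y(N)\to A_X(M)$ to smooth pairs $(N,Y)$, $(M,X)$ and a projective morphism $f:N\to M$ with $f(Y)\subset X$, so that the following hold.
\begin{enumerate}
\item[(I1)] $(f\circ h)_*=f_*\circ h_*$, and $\id_*=\iota$.
\item[(I2)] $f_*(f^*a\cup b)=a\cup f_*b$ in $A_{Z\cap X}(M)$, for $Z\subset M$ closed, $a\in A_Z(M)$ and $b\in A_Y(N)$.
\item[(I3)] Let $g:M'\to M$ be transverse to $f$, and let $f'$ and $g'$ be the projections of $N\times_MM'$ to $M'$ and $N$. Then
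\[
g^*\circ f_*=f'_*\circ g^{\prime*}:A_Y(N)\to A_{g^{-1}(X)}(M').
\]
\item[(I4)] Let $X\subset X'\subset M$ and $Y\subset Y'\subset N$ be closed subsets with $f(Y')\subset X'$ and $Y=Y'\cap f^{-1}(X)$. Then
\[
f_*\circ\partial=\partial\circ f_*:A_{Y'\setminus Y}(N)\to A_X(M),
\]
the push-forward on the right being taken over $M\setminus X$.
\item[(I5)] If $s$ is the zero section of a line bundle $L$ on $M$, then $s^*s_*(b)=c_1(L)\cup b$ for $b\in A_X(M)$.
\end{enumerate}
\end{definition}

\begin{rems}\label{rems:Int}
1. In \cite{Levine,Panin2}, base change is imposed for closed immersions and for projections $\P^n\times M\to M$. Given (I1), this is equivalent to (I3), by factoring $f$. Thus definition~\ref{def:Int} agrees with the one in \cite[\S1]{Levine}.

\smallskip\noindent
2. Let $S\subset M$ be locally closed and let $T$ be closed in $f^{-1}(S)$. Working over an open set in which $S$ is closed, we get $f_*:A_T(N)\to A_S(M)$. By (I1) and (I3), this is independent of the open set and commutes with $\iota$ and $\rho$.

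\smallskip\noindent
3. For $c\in A_Z(P)$, (I2) and base change along the projections to $M$ give
\begin{equation}\label{eqn:Ext}
(\id\times f)_*(c\times b)=c\times f_*b,\qquad (f\times\id)_*(b\times c)=f_*b\times c.
\end{equation}
If $Z=P$, this uses (I2) only for classes $a$ without supports.

\smallskip\noindent
4. For a smooth divisor $i:D\to M$ we have
\begin{equation}\label{eqn:Div}
i_*(1)=c_1(\sO(D))\in A(M).
\end{equation}
Indeed, the section $t$ of $\sO(D)$ defining $D$ is transverse to the zero section $s$, and $t^*=s^*$ by homotopy, so $i_*(1)=t^*s_*(1)=s^*s_*(1)$. Conversely, \eqref{eqn:Div} for the zero section of $L$ gives $s^*s_*(1)=c_1(L)$.
\end{rems}

We quote the following result on cohomology without supports.

\begin{thm}[Panin--Smirnov {\cite[Theorem 2.5]{Panin2}}]\label{thm:Panin}
There is exactly one family of even homomorphisms $f_*:A(N)\to A(M)$, for $f:N\to M$ projective in $\Sm/k$, with the following two properties. It satisfies {\rm (I1)}, {\rm (I2)}, {\rm (I3)} and {\rm (I5)} with each support equal to its ambient scheme, and
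\[
A(N)\xrightarrow{i_*}A(M)\xrightarrow{\rho}A(M\setminus N)
\]
is exact for each closed immersion $i:N\to M$.
\end{thm}

From this we deduce the main result of \cite[\S1]{Levine}, which is needed to formulate the notion of an oriented duality theory.

\begin{thm}\label{thm:Int}
$A$ has a unique integration with supports subjected to its orientation.
\end{thm}

\noindent
{\bf Step 1}: {\em Removing the supports}. Restriction to $(\P^1\setminus0)\times M$ sends $1\times a+\xi\times b$ to $1\times a$. By homotopy and localization, $\iota$ therefore maps $A_{0\times X}(\P^1\times M)$ isomorphically onto $\xi\times A_X(M)$. In particular there is a unique $\theta\in A_0(\P^1)=A_0(\A^1)$ with $\iota(\theta)=\xi$. This class is even, and
\begin{equation}\label{eqn:Thom}
\theta\times(-):A_X(M)\to A_{0\times X}(\A^1\times M)\quad\text{is bijective.}
\end{equation}

For closed subsets $X\subset X'\subset M$, put
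\[
C=(\A^1\times X')\setminus(0\times X),
\]
and let $\sigma^*:A_C(\A^1\times M)\to A_{X'}(M)$ be the pull-back by $\sigma(m)=(1,m)$. In the localization sequence
\[
\cdots\to A_{\A^1\times X'}(\A^1\times M)\xrightarrow{\rho}A_C(\A^1\times M)\xrightarrow{\partial}A_{0\times X}(\A^1\times M)\to\cdots
\]
the map $\rho$ is split injective, since $\sigma^*\circ\rho$ is bijective by homotopy. Hence
\begin{equation}\label{eqn:Ker}
\partial:\ker\sigma^*\to A_{0\times X}(\A^1\times M)\quad\text{is bijective.}
\end{equation}
Taking $X=X'=M=pt$, we find an odd class $\tau\in A(\G)$ with $\sigma^*\tau=0$ and $\partial\tau=\theta$. In general, both $\G\times X$ and $0\times(X'\setminus X)$ are closed in $C$, and we define
\[
\eps:A_X(M)\to A_C(\A^1\times M),\qquad \eps(b)=\iota(\tau\times b).
\]

\begin{lem}\label{lem:Key}
The map $\eps$ is an isomorphism onto $\ker\sigma^*$, and
\begin{equation}\label{eqn:Bdry}
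\eps(\partial a)=\iota(\theta\times a)\quad\text{for }a\in A_{X'\setminus X}(M).
\end{equation}
\end{lem}

\begin{proof}
We have $\sigma^*\eps(b)=0$ because $\sigma^*\tau=0$. By \eqref{eqn:Nat} with $S_1=\A^1\times X$ and the Leibniz rule, $\partial\eps(b)=\theta\times b$. The first assertion now follows from \eqref{eqn:Thom} and \eqref{eqn:Ker}.

The class $\iota(\theta\times a)$ is also in $\ker\sigma^*$, since $\sigma(M)$ misses $0\times M$. Its boundary is $\theta\times\partial a$, by \eqref{eqn:Nat} with $S_1=0\times X'$ and the Leibniz rule; exchanging the factors introduces no sign, as $\theta$ is even. Thus the two sides of \eqref{eqn:Bdry} have the same boundary, and they agree by \eqref{eqn:Ker}.
\end{proof}

For $X'=M$, the set $C$ is the smooth scheme
\[
W(M,X):=(\A^1\times M)\setminus(0\times X),
\]
and $\eps$ embeds $A_X(M)$ in $A(W(M,X))$. Let $\pi:W(M,X)\to M$ be the projection. If $g:M_1\to M$ satisfies $g^{-1}(X)\subset X_1$, then $\id\times g$ restricts to $g_W:W(M_1,X_1)\to W(M,X)$. Naturality and associativity of products give
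\begin{equation}\label{eqn:EpsNat}
g_W^*\circ\eps=\eps\circ g^*,\qquad \eps(a\cup c)=\eps(a)\cup\pi^*c.
\end{equation}
In the second formula $a\in A_Z(M)$ and $c\in A_X(M)$. The map $\eps$ on its left belongs to $Z\cap X\subset X$, the one on its right to $Z\subset M$, and both sides lie in $A_{\pi^{-1}(X)}(W(M,Z))$.

\begin{rem}\label{rem:EpsPush}
Let $f\mapsto f_*$ satisfy (I1), (I3), and (I2) for classes $a$ without supports. Let $f:N\to M$ be projective, and form $\eps$ for $X\subset X'$ and for $f^{-1}(X)\subset f^{-1}(X')$. Then remarks~\ref{rems:Int}(2) and (3), with $c=\tau$, give
\[
\eps\circ f_*=(\id\times f)_*\circ\eps.
\]
\end{rem}

\noindent
{\bf Step 2}: {\em Existence}. The last remark tells us how to define $f_*$. Let $f:N\to M$ be projective, and suppose first that $Y=f^{-1}(X)$. Then $f_W:W(N,Y)\to W(M,X)$ is projective and transverse to $\sigma$, and its base change along $\sigma$ is $f$. The map $f_{W*}$ of theorem~\ref{thm:Panin} therefore preserves the kernels of $\sigma^*$. By lemma~\ref{lem:Key}, there is a unique map $f_*:A_Y(N)\to A_X(M)$, necessarily even, with
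\begin{equation}\label{eqn:Def}
\eps\circ f_*=f_{W*}\circ\eps.
\end{equation}
For general $Y\subset f^{-1}(X)$, we precede this map by $\iota:A_Y(N)\to A_{f^{-1}(X)}(N)$. When $X=M$ and $Y=N$ we have $\eps(b)=\tau\times b$, so by \eqref{eqn:Ext} we recover the map of theorem~\ref{thm:Panin}.

\begin{prop}\label{prop:Exist}
These maps satisfy {\rm (I1)--(I5)}.
\end{prop}

\begin{proof}
(I3) and (I1). Let $g:M'\to M$ be transverse to $f$, put $N'=N\times_MM'$, and let $X_1\subset M'$ be any closed subset containing $g^{-1}(X)$. Then $g_W:W(M',X_1)\to W(M,X)$ is transverse to $f_W$, with fiber product $W(N',f^{\prime-1}(X_1))$. On $A_{f^{-1}(X)}(N)$ we thus have
\[
\eps g^*f_*=g_W^*f_{W*}\eps=f'_{W*}g_W^{\prime*}\eps=\eps f'_*g^{\prime*}.
\]
As $\eps$ is injective, this proves (I3). Taking $g=\id$, it also shows that push-forward commutes with enlarging supports. In (I1) we may therefore take all supports to be inverse images of $X$, and the claim follows from $(f\circ h)_W=f_W\circ h_W$ and $\id_W=\id$.

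(I2). We may assume $Y=f^{-1}(X)$. For $a\in A(M)$, \eqref{eqn:EpsNat} and the projection formula without supports give
\[
\eps f_*(b\cup f^*a)=f_{W*}(\eps b\cup f_W^*\pi^*a)=f_{W*}(\eps b)\cup\pi^*a=\eps(f_*b\cup a).
\]
By graded commutativity this is (I2) for $Z=M$, so remark~\ref{rem:EpsPush} now applies. For $a\in A_Z(M)$, use the injection $\eps$ belonging to $Z\cap X\subset X$, and the morphism $f_W:W(N,f^{-1}(Z))\to W(M,Z)$. Since $\eps a$ is a class without supports on $W(M,Z)$, the case just treated and (I3) give
\[
\eps f_*(f^*a\cup b)=f_{W*}(f_W^*\eps a\cup\pi^*b)=\eps a\cup\pi^*f_*b=\eps(a\cup f_*b).
\]

(I4). By \eqref{eqn:Nat} and (I1), we may enlarge $X'$, $Y'$, $Y$ to $M$, $N$, $f^{-1}(X)$. For $a\in A(N\setminus Y)$, \eqref{eqn:Bdry} and \eqref{eqn:Ext} then give
\[
\eps(f_*\partial a)=f_{W*}\,\iota(\theta\times a)=\iota(\theta\times f_*a)=\eps(\partial f_*a).
\]

(I5). Let $p:L\to M$ be the projection. As $b=s^*p^*b$, (I2) gives $s_*b=p^*b\cup s_*(1)$, and $s^*s_*(1)=c_1(L)$ by theorem~\ref{thm:Panin}.
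\end{proof}

\noindent
{\bf Step 3}: {\em Invertibility and uniqueness}.

\begin{prop}\label{prop:Iso}
Let $f\mapsto f_*$ satisfy {\rm (I1)--(I5)}. If the projective morphism $f:N\to M$ maps $Y_{\rm red}$ isomorphically onto $X_{\rm red}$, then $f_*:A_Y(N)\to A_X(M)$ is bijective.
\end{prop}

\begin{proof}
Give $X$ and $Y$ their reduced structures. If they are empty, both groups vanish. For $X_0$ closed in $X$, (I1), (I3) and (I4) show that $f_*$ maps the localization sequence of $Y\cap f^{-1}(X_0)\subset Y$ to that of $X_0\subset X$. By the five lemma and noetherian induction on $X$, we are free to replace $M$ by a neighborhood of a point of $X$.

Suppose first that $f$ is the zero section $N\to\A^1\times N$. By \eqref{eqn:Div} for $0\in\P^1$, the push-forward of $1\in A(pt)$ to $A_0(\A^1)$ is $\theta$. So $f_*b=\theta\times b$ by \eqref{eqn:Ext}, and $f_*$ is bijective by \eqref{eqn:Thom}. By (I1), the assertion holds for each zero section $N\to\A^c\times N$.

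Next let $f$ be a closed immersion. After shrinking $M$, there is an \'etale map $M\to\A^c\times\A^d$ under which $N$ is the inverse image of $0\times\A^d$ \cite[II, 4.10]{SGA1}. In $M\times_{\A^{c+d}}(\A^c\times N)$, the inverse images of $N\subset M$ and of $0\times N$ both equal $N\times_{\A^d}N$. The diagonal is open in this closed subscheme; remove its complement. We obtain a scheme $M'$, \'etale over both $M$ and $\A^c\times N$, over which $f$ and the zero section have the same base change $N\to M'$. Excision and (I3) reduce us to the previous case.

In general, factor $f$ as a closed immersion followed by $p:\P^n\times M\to M$. It remains to treat $f=p$, with $Y$ the graph of a morphism $X\to\P^n$. After shrinking, $M$ is affine and this morphism lands in a standard open set $\A^n$. Lifting its coordinates to $M$ gives a section $s$ of $p$ with $s(X)=Y$. The map $s_*:A_X(M)\to A_Y(\P^n\times M)$ is bijective because $s$ is a closed immersion, and $p_*s_*=\id$. So $p_*$ is bijective.
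\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Int}]
Existence is proposition~\ref{prop:Exist}. Let $f\mapsto f_*$ be any family satisfying (I1)--(I5). For a closed immersion $i:N\to M$, the map $i_*:A(N)\to A_N(M)$ is bijective by proposition~\ref{prop:Iso}, so localization gives the exactness required in theorem~\ref{thm:Panin}. The maps without supports are therefore those of that theorem. By remark~\ref{rem:EpsPush} the family satisfies \eqref{eqn:Def}, which together with (I1) determines it.
\end{proof}

\section{Change of envelope}\label{sec:Env}

We now compare the groups $A_X(M)$ for different $M$, using the integration of theorem~\ref{thm:Int}. Immersions are understood to be locally closed.

\begin{definition}
An {\em envelope} $(M,X)$ of $X\in\Sch_k$ is an immersion $X\to M$ with $M\in\Sm/k$. A {\em morphism} $F:(M,X)\to(N,Y)$ is a morphism $M\to N$ which restricts to a projective morphism $f:X\to Y$; we say that $F$ {\em lies over} $f$. It is {\em admissible} if $F^{-1}(V)\to V$ is projective for some open neighborhood $V$ of $Y$. An {\em equivalence} is an admissible morphism lying over an identity map.
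\end{definition}

For $F$ admissible, shrink $V$ so that $Y$ is closed in it. Then $X$ is proper over $V$, hence closed in $F^{-1}(V)$, and we have
\[
F_*:A_X(M)=A_X(F^{-1}(V))\to A_Y(V)=A_Y(N).
\]
By (I3) this does not depend on $V$. If $F$ is an equivalence, $F_*$ is bijective by proposition~\ref{prop:Iso}.

\begin{rem}\label{rem:Imm}
Let $e:N\to Q$ be an immersion in $\Sm/k$. Each open subset of $N$ is of the form $e^{-1}(V)$, with $V\subset Q$ an open set over which $e$ is a closed immersion. Hence $e:(N,Y)\to(Q,Y)$ is an equivalence, and $e\circ F$ is admissible whenever $F:(M,X)\to(N,Y)$ is. If $e$ is an open immersion, then $e_*=(e^*)^{-1}$ by (I1) and (I3).
\end{rem}

Admissible morphisms need not be closed under composition, but the following will suffice.

\begin{lem}\label{lem:Comp}
Let $F:(M,X)\to(N,Y)$ and $G:(N,Y)\to(P,Z)$ be morphisms of envelopes. If $G$ and $G\circ F$ are admissible, then so is $F$, and $(G\circ F)_*=G_*\circ F_*$.
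\end{lem}

\begin{proof}
Replacing $P$ by a neighborhood of $Z$, and $N$ and $M$ by its inverse images, we may assume that $G$ and $G\circ F$ are projective and that $Z$ is closed. Then $F$ is projective, $X$ and $Y$ are closed, and (I1) applies.
\end{proof}

\begin{lem}\label{lem:Trans}
To each projective morphism $f:X\to Y$ and envelopes $(P,X)$, $(Q,Y)$ with $P$, $Q$ projective over $k$, one can attach an even map $f_{Q,P}:A_X(P)\to A_Y(Q)$ so that:
\begin{enumerate}
\item if $F:(M,Z)\to(P,X)$ and $G:(M,Z)\to(Q,Y)$ are admissible and $G_{|Z}=f\circ F_{|Z}$, then $f_{Q,P}\circ F_*=G_*$;
\item $\id_{P,P}=\id$ and $g_{R,Q}\circ f_{Q,P}=(g\circ f)_{R,P}$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $X$ in $P\times Q$ as the graph of $f$. The projection $p$ to $(P,X)$ is an equivalence, and the projection $q$ to $(Q,Y)$ is admissible. Put
\[
f_{Q,P}:=q_*\circ(p_*)^{-1}.
\]
In (1), $(F,G)$ is a morphism $(M,Z)\to(P\times Q,X)$. Lemma~\ref{lem:Comp} gives $F_*=p_*(F,G)_*$ and $G_*=q_*(F,G)_*$, which proves (1).

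The first part of (2) is the case $F=G=\id$ of (1). For the second, embed $X$ in $P\times Q\times R$ by $(\id,f,g\circ f)$, and let $p,q,r$ now be the three projections. By (1),
\[
g_{R,Q}\,f_{Q,P}\,p_*=g_{R,Q}\,q_*=r_*=(g\circ f)_{R,P}\,p_*,
\]
and $p_*$ is bijective.
\end{proof}

\begin{prop}\label{prop:H}
There are a functor $H$ from $\Sch_k'$ to $\Z/2$-graded abelian groups and, for each envelope $(M,X)$, an isomorphism $\alpha_{M,X}:H(X)\to A_X(M)$, such that
\begin{equation}\label{eqn:Alpha}
F_*\circ\alpha_{M,X}=\alpha_{N,Y}\circ f_*
\end{equation}
for each admissible $F:(M,X)\to(N,Y)$ lying over $f$.
\end{prop}

\begin{proof}
Choose an immersion of each $X\in\Sch_k$ in a projective space $P_X$, and put
\[
H(X):=A_X(P_X),\qquad f_*:=f_{P_Y,P_X}.
\]
This is a functor by lemma~\ref{lem:Trans}(2). For each envelope $(M,X)$, choose an immersion $e$ of $M$ in a projective space $P$, and let $\alpha_{M,X}$ be the inverse of the bijection $\id_{P_X,P}\circ e_*$.

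Given $F$, let $e':N\to Q$ be the immersion chosen for $(N,Y)$. By remark~\ref{rem:Imm}, lemma~\ref{lem:Comp} and lemma~\ref{lem:Trans}(1), we have $e'_*F_*=(e'\circ F)_*=f_{Q,P}\,e_*$. Hence
\[
\alpha_{N,Y}^{-1}\,F_*=\id_{P_Y,Q}\,f_{Q,P}\,e_*=f_{P_Y,P_X}\,\id_{P_X,P}\,e_*=f_*\,\alpha_{M,X}^{-1}.\qedhere
\]
\end{proof}

Two more facts will let us carry the other operations over to $H$. Given $f:Y\to M$ with $M\in\Sm/k$, an envelope of $Y$ {\em over $M$} is an envelope $(N,Y)$ together with an extension $F:N\to M$ of $f$.

\begin{lem}\label{lem:Link}
Envelopes of $Y$ over $M$ exist, and any two are joined by a chain of equivalences commuting with the maps to $M$. In particular, taking $M=pt$, any two envelopes of $Y$ are joined by a chain of equivalences.
\end{lem}

\begin{proof}
The graph of $f$ in $P_Y\times M$ is an envelope over $M$. Given two, $F:N\to M$ and $F':N'\to M$, choose immersions $e:N\to P$ and $e':N'\to P'$ in projective spaces. Embed $Y$ in $P\times P'\times M$ by $(e,e',f)$. The chain is
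\[
N\xrightarrow{(e,F)}P\times M\leftarrow P\times P'\times M\to P'\times M\xleftarrow{(e',F')}N',
\]
in which the outer maps are immersions and the inner ones are projective.
\end{proof}

\begin{lem}\label{lem:Ops}
Let $E:(N',Y)\to(N,Y)$ be an equivalence. Then $E$ is also an equivalence of envelopes of each subscheme of $Y$, and:
\begin{enumerate}
\item $E_*$ commutes with the maps $\rho$ and $\partial$ belonging to a closed subset of $Y$;
\item $E_*((F\circ E)^*a\cup b)=F^*a\cup E_*b$ for a smooth pair $(M,X)$, a morphism $F:N\to M$, $a\in A_X(M)$ and $b\in A_Y(N')$;
\item the products $E\times\id$ and $\id\times E$ with any envelope are equivalences, and \eqref{eqn:Ext} holds for $f=E$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertions about equivalences are immediate from the definition. For the formulas, shrink $N$ so that $E$ is projective and $Y$ is closed. Then (1) follows from (I3) and (I4), (2) is (I2), and (3) is remark~\ref{rems:Int}(3).
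\end{proof}

\section{Oriented duality theories}\label{sec:Duality}

We recall the structure to be constructed \cite[Definition 3.1]{Levine}.

\begin{definition}
An {\em extension of $A$ to an oriented duality theory} $(H,A)$ on $\Sch_k$ is a functor $H$ from $\Sch_k'$ to $\Z/2$-graded abelian groups, equipped with:
\begin{itemize}
\item an isomorphism $\alpha_{M,X}:H(X)\to A_X(M)$ for each smooth pair $(M,X)$;
\item a map $j^*:H(X)\to H(U)$ for each open immersion $j:U\to X$;
\item a graded cap product $f^*(-)\cap:A_X(M)\otimes H(Y)\to H(f^{-1}(X))$ for each smooth pair $(M,X)$ and each $f:Y\to M$ in $\Sch_k$;
\item graded external products $\times:H(X)\otimes H(Y)\to H(X\times Y)$;
\item an odd map $\partial_{X,Y}:H(X\setminus Y)\to H(Y)$ for each closed $Y\subset X$.
\end{itemize}
For all smooth pairs $(M,X)$ and $(N,Y)$, these are required to satisfy:
\begin{enumerate}
\item[(A1)] If $j:M\to N$ is an open immersion with $j^{-1}(Y)=X$, then $\alpha_{M,X}\circ(j_{|X})^*=j^*\circ\alpha_{N,Y}$.
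\item[(A2)] If a projective morphism $F:M\to N$ restricts to $f:X\to Y$, then $\alpha_{N,Y}\circ f_*=F_*\circ\alpha_{M,X}$.
\item[(A3)] i. If $F:N\to M$ restricts to $f:Y\to M$, then for $a\in A_X(M)$ and $b\in H(Y)$,
\[
\alpha_{N,f^{-1}(X)}(f^*(a)\cap b)=F^*a\cup\alpha_{N,Y}(b).
\]
ii. For $a\in H(X)$ and $b\in H(Y)$,
\[
\alpha_{M\times N,X\times Y}(a\times b)=\alpha_{M,X}(a)\times\alpha_{N,Y}(b).
\]
\item[(A4)] For $Z$ closed in $X$, $\alpha_{M,Z}\circ\partial_{X,Z}=\partial\circ\alpha_{M\setminus Z,X\setminus Z}$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:Main}
Let $k$ be any field and let $A$ be an oriented $\Z/2$-graded ring cohomology theory over $k$. Then $A$ extends to an oriented duality theory $(H,A)$ on $\Sch_k$, and the extension is unique up to unique isomorphism.
\end{thm}

\begin{proof}
Take $H$ and $\alpha$ from proposition~\ref{prop:H}; then (A2) holds. By \eqref{eqn:Alpha}, each equivalence $E:(M',X)\to(M,X)$ satisfies
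\begin{equation}\label{eqn:Equiv}
E_*\circ\alpha_{M',X}=\alpha_{M,X}.
\end{equation}
Choose envelopes $(M,X)$ and $(N,Y)$, and define
\begin{align*}
j^*&:=\alpha_{M,U}^{-1}\circ\rho\circ\alpha_{M,X},\\
\partial_{X,Z}&:=\alpha_{M,Z}^{-1}\circ\partial\circ\alpha_{M,X\setminus Z},\\
a\times b&:=\alpha_{M\times N,X\times Y}^{-1}\big(\alpha_{M,X}(a)\times\alpha_{N,Y}(b)\big).
\end{align*}
For a smooth pair $(M,X)$ and $f:Y\to M$, choose an envelope $F:N\to M$ of $Y$ over $M$, and define
\[
f^*(a)\cap b:=\alpha_{N,f^{-1}(X)}^{-1}\big(F^*a\cup\alpha_{N,Y}(b)\big).
\]
By \eqref{eqn:Equiv} and lemma~\ref{lem:Ops}, these four expressions are unchanged when an envelope is changed by an equivalence (over $M$, in the last case). By lemma~\ref{lem:Link}, each formula is thus valid for {\em every} choice of envelopes. The last two formulas are then (A3). For an open immersion $E$, \eqref{eqn:Equiv} reads $\alpha_{M',X}=E^*\circ\alpha_{M,X}$ by remark~\ref{rem:Imm}, so the first two formulas give (A1) and (A4). This proves existence.

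Let $(H',A)$ be another extension, with isomorphisms $\alpha'$. Axiom (A1) for $j=\id_M$ shows that $\id_X^*$ is the identity of $H'(X)$. For an envelope $(M,X)$ we may therefore put $\alpha'_{M,X}:=\alpha'_{V,X}$, where $V$ is an open set in which $X$ is closed; by (A1) the choice of $V$ does not matter. By (A2), $\alpha'$ then satisfies \eqref{eqn:Alpha} for all admissible morphisms. Lemma~\ref{lem:Link} now shows that
\[
\varphi_X:=(\alpha'_{M,X})^{-1}\circ\alpha_{M,X}:H(X)\to H'(X)
\]
is independent of the envelope. Over each projective $f:X\to Y$ lies an admissible morphism, namely the projection $(P_X\times P_Y,X)\to(P_Y,Y)$, so $\varphi$ is an isomorphism of functors. In both theories, (A1), (A3) and (A4) express the other operations by the four formulas above, the envelopes having been shrunk to smooth pairs. Hence $\varphi$ respects these operations. Finally, an isomorphism of extensions must carry $\alpha$ to $\alpha'$, and so must equal $\varphi$.
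\end{proof}

\begin{rems}
1. By \eqref{eqn:Alpha}, the map $F_*:A_X(M)\to A_Y(N)$ depends only on the restriction of $F$ to $X$. The corresponding statement in \cite[\S2]{Levine} is proved before $H$ is constructed, by a homotopy argument using resolution of singularities. Here it is a consequence of the construction.

\smallskip\noindent
2. The proof applies as it stands to the $\Z$-graded and bi-graded theories of \cite{Levine}. In the bi-graded case $\theta$ has bi-degree $(2,1)$ and $\tau$ has bi-degree $(1,1)$. By \eqref{eqn:Def}, push-forward along a morphism of codimension $c$ has bi-degree $(2c,c)$, as it does without supports. Grading $H$ by
\[
\alpha_{M,X}:H_{p,q}(X)\xrightarrow{\sim}A_X^{2d-p,d-q}(M),\qquad M\text{ of pure dimension }d,
\]
is therefore independent of $M$. For $A=\MGL^{*,*}$, this gives the theory $\MGL'_{*,*}$ of \cite[\S4]{Levine}.
\end{rems}

\end{document}
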